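\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The hyperspherical radius of a two-sphere]
{The hyperspherical radius of a two-sphere\\ is computed by diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be a Riemannian two-sphere. We prove that if $\Sigma$ admits a
strictly contracting map of nonzero degree onto the unit sphere, then it admits
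a strictly contracting diffeomorphism onto the unit sphere. The hyperspherical
radius of $\Sigma$ is therefore the supremum of the radii of the round metrics
lying pointwise below the metric of $\Sigma$. It follows that every energy
integral which increases with the pull-back metric has the same infimum over
diffeomorphisms as over all maps of nonzero degree.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Lipschitz maps from a Riemannian two-sphere $(\Sigma,g)$ to
the unit sphere $(\Sp,g_0)$ of $\R^3$. The \emph{hyperspherical radius} of
$\Sigma$ is
\[
\Rad(\Sigma)=\sup\big\{\,1/\Lip f \;:\; f\colon\Sigma\to\Sp,\ \deg f\ne0\,\big\}.
\]
We write $\Rad_1(\Sigma)$ for the same supremum taken over maps of degree one,
and $\Rad_{\rm diff}(\Sigma)$ for the supremum over diffeomorphisms. Clearly
$\Rad_{\rm diff}\le\Rad_1\le\Rad$.

\begin{theorem}\label{thm:rad}
For every smooth Riemannian two-sphere,
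\begin{equation}\label{eq:rad}
\Rad(\Sigma)=\Rad_1(\Sigma)=\Rad_{\rm diff}(\Sigma).
\end{equation}
The common value is attained by a monotone map, that is, by a map all of whose
fibres are connected.
\end{theorem}

The last quantity in \eqref{eq:rad} can be described without any maps. It is
the supremum of those $R$ for which $g\ge g'$ for some metric $g'$ of constant
curvature $R^{-2}$.

Contracting maps of nonzero degree onto spheres are a basic measure of size in
the study of scalar curvature; see Gromov and Lawson \cite{GL}, Llarull
\cite{Ll} and Gromov \cite{Gr}. The closest earlier work on surfaces is due to
Guth \cite{Gu}. He distinguished between $\Rad$ and $\Rad_1$, and for
two-spheres he estimated $\Rad_1$ up to a factor of $10$. Together with the
standard bound for $\Rad$ in terms of the Urysohn width, his results show that
these two radii are comparable. Estimates of this kind do not decide whether
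anything is gained by folding $\Sigma$, or by wrapping it several times around
the target.

\begin{question}\label{q}
Can a map of nonzero degree from $\Sigma$ to $\Sp$ have a smaller Lipschitz
constant than the infimum over all diffeomorphisms?
\end{question}

For closed hyperbolic surfaces the corresponding question was answered by
Thurston \cite{Th}: the least Lipschitz constant in the homotopy class of a
homeomorphism is attained by a homeomorphism. There the constant is detected by
the lengths of homotopy classes of closed curves, a tool which the sphere does
not offer. We have not seen Question~\ref{q} recorded as a conjecture, and to
our knowledge neither equality in \eqref{eq:rad} was known. Our main result is
that the answer is negative.

\begin{theorem}\label{thm:main}
Let $f\colon\Sigma\to\Sp$ be a Lipschitz map of nonzero degree and let
$L>\Lip f$. Then there is a $\mathscr C^\infty$-diffeomorphism
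$h\colon\Sigma\to\Sp$ with $\Lip h<L$.
\end{theorem}

For example, consider an immersed sphere in $\R^3$ which misses the closed unit
ball and has nonzero winding number about it. The theorem, applied to the radial
projection, shows that it is mapped onto $\Sp$ by a length-decreasing
diffeomorphism.

Since the metric $g$ is arbitrary, Theorem~\ref{thm:main} also has a pointwise
form, which applies to variational integrals. Let $W(x,\xi)$ be a continuous
function of a point $x\in\Sigma$ and a nonnegative quadratic form $\xi$ on
$T_x\Sigma$. Assume that $W$ is nondecreasing in $\xi$, and put
\[
\mathcal E[f]=\int_\Sigma W(x,f^*g_0)\,dA .
\]
No convexity is required. The $p$-harmonic energies are of this type, also with
continuous anisotropic weights.

\begin{theorem}\label{thm:energy}
For every smooth $f\colon\Sigma\to\Sp$ of nonzero degree and every $\eps>0$
there is a diffeomorphism $h\colon\Sigma\to\Sp$ such that
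\begin{equation}\label{eq:dom}
h^*g_0\le f^*g_0+\eps g\qquad\text{everywhere on }\Sigma .
\end{equation}
Hence $\mathcal E$ has the same infimum over diffeomorphisms as over smooth maps
of nonzero degree. For $2<p<\infty$, the least value of $\int_\Sigma|df|^p$
among the maps of nonzero degree in $\mathscr W^{1,p}(\Sigma,\Sp)$ is attained
by a monotone map.
\end{theorem}

The first stage of the proof is a statement about finite nets. Let $\mathcal T$
be a simplicial triangulation of $\Sigma$ with vertex set $V$. A
\emph{placement} is a map $p\colon V\to\Sp$ which takes adjacent vertices to
points at spherical distance $d_0$ less than $\pi/2$. Its piecewise affine
extension $\Sigma\to\R^3$ does not vanish. We denote the radial projection of
this extension by $\widehat p\colon\Sigma\to\Sp$.

\begin{theorem}\label{thm:net}
Assign a number $0<\ell_{ab}<\pi/2$ to each edge $ab$ of $\mathcal T$. Suppose
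that some placement $p$ with $\deg\widehat p\neq0$ satisfies
\begin{equation}\label{eq:adm}
d_0(p(a),p(b))<\ell_{ab}\qquad\text{for all edges }ab .
\end{equation}
Then \eqref{eq:adm} is also satisfied by a placement $q$ for which $\widehat q$
is a homeomorphism.
\end{theorem}

We now outline the proofs. Theorem~\ref{thm:net} is obtained by minimizing a
barrier energy over all nonzero degrees at once. Because the degree is allowed
to change, we may reflect part of a minimizer in a great circle, and this shows
that every open hemisphere has a connected preimage. The passage from such a
property to injectivity belongs to the tradition of the
Rad\'o--Kneser--Choquet theorem \cite{Du} and of Tutte's theorem \cite{Tu}. Our
use of $K_{3,3}$ follows van der Holst \cite{vdH} and Lov\'asz and Schrijver
\cite{LS}, who work under a spectral hypothesis on a given matrix; see also
\cite{GGS}. Minimization on finer and finer graphs is used for discs in
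${\rm CAT}(0)$ spaces by Petrunin and Stadler \cite{PS2}.

Refining the net gives a monotone map with the correct Lipschitz constant. The
second stage turns this map into a diffeomorphism. Iwaniec and Onninen
\cite{IO1,IO2} approximate such maps by diffeomorphisms in $\mathscr W^{1,p}$,
$p<\infty$, by inserting energy minimizers over convex cells of the target.
Their theorems give no bound for the Lipschitz constant. We make a replacement
of this type over the two hemispheres, but we minimize in a restricted class of
Lipschitz maps. The class is closed under cutting off caps, an operation from
Shefel's theory of saddle surfaces \cite{Sh}. The minimizer is a diffeomorphism
over the complement of finitely many great circles, and the remaining seams can
be opened at an arbitrarily small cost.

\section{Notation and preliminary facts}

\subsection{Lipschitz maps}\label{sec:lip}
The distance on $\Sigma$ is denoted by $d$. Since $\Sigma$ is a length space,
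$\Lip u$ is the essential supremum of the operator norm of $du$, so it can be
estimated locally. If two $M$-Lipschitz maps agree on the boundary of an open
set, then the map equal to one of them inside the set and to the other outside
is $M$-Lipschitz. We write $J_u$ for the Jacobian of $u$. Jacobians converge
weakly along uniformly convergent sequences with bounded Lipschitz constants.

We use the standard smoothing by local convolutions and a partition of unity,
cf.\ \cite{GW}. A locally $M$-Lipschitz map from an open subset of $\Sigma$ to
$\R^N$ is a uniform limit of smooth, locally $(M+\eps)$-Lipschitz maps. The
values of these maps are averages of the values of the original map at
arbitrarily near points. They can be taken to agree with the original map on a
relatively closed set near which it is already smooth.

\subsection{Facts about surfaces}\label{sec:top}
The following facts are classical.
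\begin{enumerate}[(T1)]
\item Every homeomorphism $\Sigma\to\Sp$ is a uniform limit of diffeomorphisms
\cite{Mu}. A uniform limit of homeomorphisms is monotone \cite{KL}.
\item If two continua cover $\Sigma$, then their intersection is connected.
A domain in $\Sigma$ with connected complement is simply connected. If a
nonempty compact set $K\subsetneq\Sigma$ satisfies
$\dim H^1(\Sigma\setminus K;\R)\le1$, then $K$ has at most two components, by
Alexander duality.
\item Let $Y$ be obtained from $\Sp$ by removing the interiors of finitely many
disjoint smooth closed discs. Every smooth embedding $Y\to\Sigma$ extends to a
diffeomorphism $\Sp\to\Sigma$. This follows from the smooth Schoenflies theorem,
the uniqueness of collars, and the extension of circle diffeomorphisms to the
disc; see \cite{Hi}.
\end{enumerate}

\subsection{Pinching}\label{sec:pinch}
Given $0<\eps<1$, fix a smooth odd function $\lambda$ supported in an interval
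$(-C,C)$, $C=C(\eps)>1$, such that
\[
\lambda(t)=t\ \text{ for }|t|\le1,\qquad
0\le\lambda(t)\le2\ \text{ for }t\ge0,\qquad -\eps\le\lambda'\le1 .
\]
Put $\lambda_r(t)=r\lambda(t/r)$. For $0\le\kappa\le1$ the derivative of
$t-\kappa\lambda_r(t)$ lies in $[1-\kappa,1+\eps]$.

Let $z\in\Sp$ and $Cr<\pi/2$. The \emph{pinch of radius $r$ at $z$} is the
family of maps given in geodesic polar coordinates about $z$ by
\[
(\varrho,\vartheta)\mapsto(\varrho-\kappa\lambda_r(\varrho),\vartheta),
\qquad 0\le\kappa\le1 .
\]
This is a smooth family of $(1+\eps)$-Lipschitz maps. They move points by at
most $2r$ and equal the identity outside $B(z,Cr)$. For $\kappa<1$ the map is a
diffeomorphism, and for $\kappa=1$ it is constant on $B(z,r)$. Pinches at
several points can be performed simultaneously, with the same Lipschitz bound,
when the balls $B(z,Cr)$ are disjoint.

\subsection{A criterion for connected fibres}
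For $u\colon\Sigma\to\Sp$ and $v\in\R^3\setminus\{0\}$ we write
\[
P_u(v)=\{x\in\Sigma:\ip{u(x)}{v}>0\}.
\]
The next lemma is a spherical relative of the monotonicity theorem for saddle
maps of discs in \cite{PS1}.

\begin{lemma}\label{lem:fibre}
Let $u\colon\Sigma\to\Sp$ be continuous and onto, and let $y\in\Sp$. Suppose
that $P_u(v)$ is connected for all $v$ in a neighbourhood of the great circle
$\Sp\cap y^\perp$. Then $u^{-1}(y)$ is connected.
\end{lemma}

\begin{proof}
Let $v\in\Sp\cap y^\perp$. We first show that $K=\{\ip uv\ge0\}$ is connected.
Otherwise $K$ is covered by disjoint open sets $O_1$, $O_2$, both meeting $K$,
and we may assume that the nonempty connected set $P_u(v)$ lies in $O_1$. Take
$x\in K\cap O_2$ and put $v'=v+t\,u(x)$. For small $t>0$ the set $P_u(v')$ lies
in $O_1\cup O_2$ and meets both sets, contrary to the hypothesis. Applying this
to $-v$ and using (T2), we see that $P_u(v)$ is simply connected.

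Choose an orthonormal basis $v_1,v_2$ of $y^\perp$ and set
\[
U_\alpha=P_u(v_1\cos\alpha+v_2\sin\alpha),\qquad
X=\bigcup_{\alpha\in\R}U_\alpha=\Sigma\setminus u^{-1}(\{y,-y\}).
\]
Let $\omega$ be a smooth closed $1$-form on $X$. It has a primitive
$\phi_\alpha$ on each $U_\alpha$, unique up to a constant. Call the family
$(\phi_\alpha)_{\alpha\in\R}$ \emph{coherent} if, for each $x$, the value
$\phi_\alpha(x)$ is locally constant in $\alpha$ wherever it is defined.

Coherent families exist. Indeed, divide $\R$ into a locally finite sequence of
consecutive closed intervals $I_j$, so short that some point $x_j$ belongs to
$U_\alpha$ for all $\alpha\in I_j$. Require $\phi_\alpha(x_j)=c_j$ for
$\alpha\in I_j$, and choose the constants $c_j$ successively so that the
definitions agree at common endpoints. A path from $x_j$ to $x$ in $U_\alpha$
lies in $U_\beta$ for all $\beta$ near $\alpha$, which gives coherence.

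Two coherent families for $\omega$ differ by a single constant. In particular
$m(\omega)=\phi_{\alpha+2\pi}-\phi_\alpha$ is a number which depends only on
$\omega$, and it does so linearly. For $x\in X$ the set
$\{\alpha:x\in U_\alpha\}$ consists of one open interval and its translates by
$2\pi\Z$. Thus if $m(\omega)=0$, then $\phi_\alpha(x)$ does not depend on
$\alpha$, and $\omega$ is exact. Hence $\dim H^1(X;\R)\le1$.

By (T2), the set $u^{-1}(y)\cup u^{-1}(-y)$ has at most two components. The two
fibres are nonempty, compact and disjoint, so each of them is connected.
\end{proof}

\section{Nets on the sphere}

\subsection{Proof of Theorem~\ref{thm:net}}
The argument has three steps.

\smallskip
{\bf Step 1} {\it (A minimizing placement).}
Let $\mathscr A$ be the set of placements $q$ which satisfy \eqref{eq:adm} and
have $\deg\widehat q\ne0$. Consider
\[
E(q)=\sum_{ab}\frac{1}{\ip{q(a)}{q(b)}-\cos\ell_{ab}},\qquad q\in\mathscr A,
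\]
where the sum runs over the edges. The degree of $\widehat q$ is locally
constant in $q$. Therefore $\mathscr A$ is a nonempty open subset of $\Sp^V$,
and the sublevel sets of $E$ are compact. Let $q$ be a minimizer. Varying one
vertex at a time, we obtain real numbers $\mu_a$ such that
\begin{equation}\label{eq:EL}
\sum_{b\sim a}w_{ab}\,q(b)=\mu_a\,q(a),\qquad
w_{ab}=\big(\ip{q(a)}{q(b)}-\cos\ell_{ab}\big)^{-2}>0 .
\end{equation}
Fix a unit vector $v$, put $z(a)=\ip{q(a)}v$, and let
$V^\pm=\{a\in V:\pm z(a)>0\}$. Both sets are nonempty, because $\widehat q$ is
onto. By \eqref{eq:EL},
\begin{equation}\label{eq:zero}
\sum_{b\sim a}w_{ab}\,z(b)=0\qquad\text{whenever } z(a)=0 .
\end{equation}

\smallskip
{\bf Step 2} {\it (Hemispheres have connected preimages).}
The set $P_{\widehat q}(v)$ is the set where the piecewise affine extension of
$z$ is positive. It meets each simplex in a convex set, which is nonempty
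exactly when the simplex has a vertex in $V^+$. So the components of
$P_{\widehat q}(v)$ correspond to the components of the graph spanned by $V^+$.

The degree of $\widehat q$ is the sum of the local degrees
$\deg(\widehat q,O,v)$ over the components $O$ of $P_{\widehat q}(v)$. Choose a
component $O_0$ with nonzero local degree, and let $V_0$ be its set of vertices.
Suppose that $V_1=V^+\setminus V_0$ is not empty. Reflect $V_1$ in the plane
$v^\perp$, by setting
\[
q'(a)=q(a)-2z(a)v\quad(a\in V_1),\qquad q'(a)=q(a)\quad(a\notin V_1).
\]
The scalar product along an edge $ab$ can change only if exactly one endpoint,
say $a$, lies in $V_1$. Then $b\notin V^+$, and so
\begin{equation}\label{eq:refl}
\ip{q'(a)}{q'(b)}=\ip{q(a)}{q(b)}-2z(a)z(b)\ge\ip{q(a)}{q(b)} .
\end{equation}
Thus $q'$ satisfies \eqref{eq:adm}. The maps $\widehat{q'}$ and $\widehat q$
agree on all triangles with a vertex in $V_0$, and $P_{\widehat{q'}}(v)=O_0$.
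Hence $\deg\widehat{q'}=\deg(\widehat q,O_0,v)\ne0$, so that $q'\in\mathscr A$.

By \eqref{eq:refl}, $q'$ is also a minimizer, and equality holds in
\eqref{eq:refl}. In particular $q'$ has the same weights $w_{ab}$ as $q$, and
$z$ vanishes at every vertex outside $V_1$ which has a neighbour in $V_1$. Such
a vertex $c$ exists, because the graph of $\mathcal T$ is connected. Subtracting
the equations \eqref{eq:zero} for $q$ and $q'$ at $c$, we get
\[
\sum_{b\sim c,\ b\in V_1}w_{cb}\,z(b)=0 ,
\]
which is impossible. So $V^+$ spans a connected graph and $P_{\widehat q}(v)$ is
connected. This holds for every $v$, and Lemma~\ref{lem:fibre} shows that
$\widehat q$ is monotone.

\smallskip
{\bf Step 3} {\it (No triangle degenerates).}
Suppose that the images of the vertices $a_1,a_2,a_3$ of some triangle are
linearly dependent. Choose $v$ so that $z(a_1)=z(a_2)=z(a_3)=0$, and take
$o\in V^+$. The graph of a simplicial two-sphere is $3$-connected. By Menger's
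theorem there are paths from $a_1,a_2,a_3$ to $o$ which are disjoint except at
$o$. Let $Z_i$ be the longest initial part of the $i$-th path on which $z=0$.
The last vertex of $Z_i$ has a neighbour where $z\neq0$. By \eqref{eq:zero} it
has neighbours in both $V^+$ and $V^-$.

Add a vertex $*$ inside the triangle and join it to $a_1,a_2,a_3$. The resulting
graph is planar. But the disjoint connected sets $V^+,V^-,\{*\}$ and
$Z_1,Z_2,Z_3$ form a $K_{3,3}$ minor in it, a contradiction.

Consequently $\widehat q$ is injective on each triangle. Its fibres are finite,
nonempty and connected, so it is a homeomorphism. \qed

\subsection{Refining the net}

\begin{proposition}\label{prop:limit}
If $f\colon\Sigma\to\Sp$ is $M$-Lipschitz and $\deg f\ne0$, then there is an
$M$-Lipschitz map $h\colon\Sigma\to\Sp$ which is a uniform limit of
homeomorphisms.
\end{proposition}

\begin{proof}
Let $\delta>0$ be small. Take a smooth triangulation $\mathcal T_0$ of $\Sigma$
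so fine that every straight segment in a triangle has $g$-length less than
$\delta$. Join each pair $a,b$ of its vertices by a polygonal path of length
less than $d(a,b)+\delta$. Prolong every segment of these paths to a full chord
of its triangle. The chords cut the triangles into convex polygons. Regard all
endpoints and crossing points of segments and chords as vertices, and cone each
polygon from an interior point.

We obtain a subdivision $\mathcal T$ in which the chosen paths are edge paths.
Each vertex of $\mathcal T$ is joined to a vertex of $\mathcal T_0$ by an edge
path of length less than $3\delta$: follow a coning edge, then a chord, then a
side.

Let $\ell_{ab}$ be $M+\delta$ times the length of the edge $ab$ of $\mathcal T$,
and let $p$ be the restriction of $f$ to the vertices. Then \eqref{eq:adm}
holds. For small $\delta$ the map $\widehat p$ is close to $f$, so it has the
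same degree. Theorem~\ref{thm:net} gives a homeomorphism $h_\delta=\widehat q$.

Small balls in $\Sp$ are convex, so $h_\delta$ maps each triangle of
$\mathcal T$ into the ball of radius $(M+\delta)\delta$ about the image of any
of its vertices. Hence for each $x\in\Sigma$ there is a vertex $a$ of
$\mathcal T_0$ with $d(x,a)\le4\delta$ and
$d_0(h_\delta(x),h_\delta(a))\le4\delta(M+\delta)$. It follows that
\[
d_0(h_\delta(x),h_\delta(x'))\le(M+\delta)\big(d(x,x')+17\delta\big),
\qquad x,x'\in\Sigma .
\]
By the Arzel\`a--Ascoli argument, the maps $h_\delta$ converge uniformly along a
sequence $\delta\to0$, and the limit is $M$-Lipschitz.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The homeomorphisms $h_\delta$ are controlled only at scales much larger than
$\delta$. We therefore work with their limit, and modify it three times. Let
$\mathbb E$ be the equator of $\Sp$, let $\Sp_+$ and $\Sp_-$ be the closed
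hemispheres which it bounds, and let $\pm e_3$ be the poles.

\subsection{A curve over the equator}
Let $\gamma\subset\Sigma$ be a smooth Jordan curve bounding closed discs $D_+$
and $D_-$. We say that $F\colon\Sigma\to\Sp$ is \emph{adapted to $\gamma$} if
$F(D_\pm)\subset\Sp_\pm$ and the longitude of $F$ is nondecreasing along
$\gamma$, with total increase $2\pi$.

\begin{proposition}\label{prop:equator}
Let $h\colon\Sigma\to\Sp$ be a uniform limit of homeomorphisms, with $\Lip h<L$.
Then there are a smooth Jordan curve $\gamma$, a smooth triangulation containing
$\gamma$ as a subcomplex, and a placement $p$, such that $G=\widehat p$ is
adapted to $\gamma$ and $\Lip G<L$.
\end{proposition}

\begin{proof}
{\bf Step 1} {\it (Choice of constants).}
Write $M=\Lip h$, and let $\theta,\varphi$ be the longitude and the latitude on
$\Sp$. The map
\[
\Pi(\theta,\varphi)=(\theta,\varphi-\lambda_{5\rho}(\varphi))
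\]
preserves $\Sp_+$ and $\Sp_-$ and collapses the belt $|\varphi|\le5\rho$ onto
$\mathbb E$. Take $\eps$ in \S\ref{sec:pinch}, and then $\rho<\pi/15$, so small
that $\Lip(\Pi\circ h)<L$ and $M_1:=M/\cos5\rho<L$. Fix $M_1<M_2<M_3<L$. Next
choose $\nu=2\pi/k$, with $k$ a large integer, and then $\eta>0$, so that
\begin{equation}\label{eq:const}
\nu+2\eta<\frac\rho2,\qquad M_3+\frac{2M}{\rho}(\nu+2\eta)<L,\qquad
4\eta<\nu\Big(1-\frac{M_1}{M_2}\Big).
\end{equation}
Put $r=\nu/M_2$. By (T1) there is a diffeomorphism $H\colon\Sigma\to\Sp$ with
$d_0(H,h)<\eta$.

Denote by $\theta_H,\varphi_H$ and $\theta_h,\varphi_h$ the coordinates of $H$
and of $h$, and let $\mathcal B_j=\{|\varphi_H|<j\rho\}$. On $\mathcal B_4$ we
have $|\varphi_h|<5\rho$. There $\theta_h$ is locally $M_1$-Lipschitz and
differs from $\theta_H$ by at most $2\eta$. Note also that
\begin{equation}\label{eq:near}
d(x,x')\le r\quad\Longrightarrow\quad
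|\varphi_H(x)-\varphi_H(x')|\le Mr+2\eta<\rho .
\end{equation}

\smallskip
{\bf Step 2} {\it (A new longitude).}
For $i\in\Z/k\Z$ consider the arcs and the sectors
\[
\beta_i=\{\theta_H=i\nu,\ |\varphi_H|\le4\rho\},\qquad
T_i=\mathcal B_3\cap\{i\nu\le\theta_H\le(i+1)\nu\}.
\]
We claim that
\begin{equation}\label{eq:far}
d(x,\beta_i)>r\qquad\text{for }x\in\beta_{i+1}\cap\mathcal B_3 .
\end{equation}
Indeed, a path of length at most $r$ from $x$ to $\beta_i$ would stay in
$\mathcal B_4$, by \eqref{eq:near}. This would give $\nu\le M_1r+4\eta$,
contrary to \eqref{eq:const}.

Since $M_3r>\nu$, there is a smooth function $\zeta$ with $0\le\zeta'\le M_3$
which vanishes near $0$ and equals $\nu$ on a neighbourhood of $[r,\infty)$.
Define
\[
w\colon\mathcal B_3\to\R/2\pi\Z,\qquad
w(x)=i\nu+\zeta\big(d(x,\beta_i)\big)\quad\text{for }x\in T_i .
\]
By \eqref{eq:far}, $w$ is well defined and is locally constant near each
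$\beta_i$. It is locally $M_3$-Lipschitz, and it differs from $\theta_h$ by at
most $\nu+2\eta$.

\smallskip
{\bf Step 3} {\it (The curve).}
Let $o_i$ be the point of $\beta_i$ where $\varphi_H=0$. Starting at $o_{i+1}$,
move in $T_i$ along the curve $\varphi_H=0$ up to the first point $x_i$ with
$d(x_i,\beta_i)=r$. Let $\alpha_i$ be a shortest geodesic from $\beta_i$ to
$x_i$, and let $y_i\in\beta_i$ be its initial point. By \eqref{eq:near},
$\alpha_i\subset\mathcal B_1$.

Along $\alpha_i$ the function $d(\cdot,\beta_i)$ is the arc length. So
$\alpha_i$ meets $\beta_i$ only at $y_i$, and it misses $\beta_{i+1}$ by
\eqref{eq:far}. Thus $\alpha_i\setminus\{y_i\}$ lies in the interior of $T_i$.
It meets the arc from $x_i$ to $o_{i+1}$ only at $x_i$, because
$d(\cdot,\beta_i)\ge r$ on that arc.

Now travel from $o_i$ to $y_i$ along $\beta_i$, then to $x_i$ along $\alpha_i$,
and then to $o_{i+1}$ along $\varphi_H=0$. Doing so for all $i$, we get a
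piecewise smooth Jordan curve which winds once around the annulus
$\mathcal B_1$. Along this curve $w$ is nondecreasing, with total increase
$2\pi$.

The function $w$ is smooth near the curve. Near the pieces of the first and
third kind it is locally constant. The interior points of $\alpha_i$ come before
the cut point, so $d(\cdot,\beta_i)$ is smooth near them. All corners lie in the
open set where $w$ is locally constant. Rounding them inside this set, we obtain
a smooth Jordan curve $\gamma\subset\mathcal B_1$ with the same properties. It
bounds discs
\begin{equation}\label{eq:discs}
D_+\subset\{\varphi_H>-\rho\},\qquad D_-\subset\{\varphi_H<\rho\}.
\end{equation}

\smallskip
{\bf Step 4} {\it (The map).}
Let $\chi$ be the piecewise linear function of $|\varphi_h|$ which equals $1$
for $|\varphi_h|\le2\rho$ and $0$ for $|\varphi_h|\ge5\rho/2$. Then $\chi=1$ on
$\mathcal B_1$, $\supp\chi\subset\mathcal B_3$ and $\Lip\chi\le2M/\rho$. On
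$\mathcal B_3$ let $F_0$ be the point of $\mathbb E$ with longitude
\[
\theta_h+\chi\cdot(w-\theta_h),
\]
where $w-\theta_h$ is understood as a small real number. Outside $\supp\chi$ let
$F_0=\Pi\circ h$. The two definitions agree where both apply. The differential
of the displayed longitude is
\[
(1-\chi)\,d\theta_h+\chi\,dw+(w-\theta_h)\,d\chi ,
\]
so $\Lip F_0<L$ by \eqref{eq:const}.

The third coordinate of $F_0$ is nonnegative on $\{\varphi_H>-2\rho\}$ and
nonpositive on $\{\varphi_H<2\rho\}$. Smooth $F_0$ as a map into $\R^3$, as in
\S\ref{sec:lip}, without changing it on $\gamma$, and project radially to $\Sp$.
In view of \eqref{eq:discs}, this gives a smooth map $F$ adapted to $\gamma$,
with $\Lip F<L$.

Finally, take a smooth triangulation containing $\gamma$ as a subcomplex, and
subdivide each triangle regularly into $N^2$ triangles. Let $p$ be the
restriction of $F$ to the vertices. For large $N$ the map $G=\widehat p$ is
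adapted to $\gamma$. Since $dG-dF=O(1/N)$ uniformly on the small triangles, we
also have $\Lip G<L$ for large $N$.
\end{proof}

\subsection{Replacement over the hemispheres}

\begin{proposition}\label{prop:cut}
Let $G$ be as in Proposition~\ref{prop:equator}. There are a map
$u\colon\Sigma\to\Sp$ with $\Lip u\le\Lip G$ and a finite union $\Gamma$ of
great circles such that
\begin{equation}\label{eq:diffeo}
u\colon u^{-1}(\Sp\setminus\Gamma)\to\Sp\setminus\Gamma
\quad\text{is a diffeomorphism.}
\end{equation}
\end{proposition}

\begin{proof}
{\bf Step 1} {\it (The class of competitors).}
Let $\sigma_1,\dots,\sigma_m$ be the triangles whose vertices have linearly
independent images. The map $G$ takes $\sigma_j$ diffeomorphically onto a convex
spherical triangle $\Delta_j$, which lies in $\Sp_+$ or in $\Sp_-$. On all other
triangles $J_G=0$. Let $\mathscr K$ be the class of maps $u\colon\Sigma\to\Sp$
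with the following two properties.
\begin{enumerate}[(i)]
\item $\Lip u\le\Lip G$, \ $u=G$ on $\gamma$, and $u(D_\pm)\subset\Sp_\pm$.
\item There are compact convex sets $Q_j\subset\Delta_j$, possibly empty, such
that for $K_j=(G|_{\sigma_j})^{-1}(Q_j)$ we have
\[
u=G\ \text{ on }\bigcup_jK_j,\qquad
J_u=0\ \text{ a.e. on }\Sigma\setminus\bigcup_jK_j .
\]
\end{enumerate}
The class contains $G$. Each of its members is onto, because
$G\colon\gamma\to\mathbb E$ has degree $\pm1$.

The class $\mathscr K$ is compact in the uniform topology. To see this, take a
sequence $u_n$ in $\mathscr K$. After passing to a subsequence, $u_n\to u$
uniformly, and for each $j$ the sets $Q_j^n$ are either all empty or converge in
the Hausdorff metric to a convex set $Q_j$. Then $u=G$ on the corresponding sets
$K_j$. Every compact subset of $\Sigma\setminus\bigcup K_j$ misses
$\bigcup K_j^n$ for large $n$. Weak continuity of Jacobians now gives (ii) for
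$u$.

Let $u$ minimize the Dirichlet integral $\int_\Sigma|du|^2$ over $\mathscr K$,
where $|du|$ is the Hilbert--Schmidt norm.

\smallskip
{\bf Step 2} {\it (Cutting off caps).}
Let $v\ne\pm e_3$ be a unit vector. We claim that $P_u(v)$ is connected. The set
$P_u(v)\cap\gamma$ is connected because $G$ is adapted to $\gamma$. So it is
enough to show that every component $U$ of $P_u(v)$ meets $\gamma$.

Suppose that $U$ misses $\gamma$, say $U\subset\Sigma\setminus D_-$. Let $Y$ be
the component of $\Sigma\setminus U$ which contains $D_-$, and let
$U^*=\Sigma\setminus Y$. Then $U^*$ is a connected open set with
$U\subset U^*\subset\Sigma\setminus D_-$ and $\partial U^*\subset\partial U$.
By (T2), the set $\partial U^*=\overline{U^*}\cap Y$ is connected.

The set $I=\Sp_+\cap v^\perp$ is half of a great circle; let $\pm o$ be its
endpoints. The image $I'=u(\partial U^*)$ is a subarc or a single point of $I$.
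Use polar coordinates $(\varrho,\vartheta)$ about $o$, so that $\varrho$ is the
arc length on $I$. For $y\in\Sp$ let $R(y)$ be the point of $I'$ whose
coordinate $\varrho$ is nearest to $\varrho(y)$. Then $R$ is a $1$-Lipschitz
retraction of $\Sp$ onto $I'$. Put
\[
\tilde u=R\circ u\ \text{ on }U^*,\qquad \tilde u=u\ \text{ elsewhere}.
\]

The map $\tilde u$ satisfies (i). To check (ii), consider the two sets
$K_j\cap P_u(\pm v)$. Each of them is homeomorphic to a convex set and misses
$\partial U^*$, so it lies either in $U^*$ or in $Y$. Let $\tilde K_j$ be the
closure of the union of those which lie in $Y$. Then $G(\tilde K_j)$ is empty,
or is $Q_j$, or is the intersection of $Q_j$ with a closed hemisphere. In each
case it is convex. We have $\tilde u=G$ on $\tilde K_j\subset Y$. The set
$K_j\setminus\tilde K_j$ lies in $U^*$ up to a null set, and $J_{\tilde u}=0$
a.e.\ on $U^*$. Thus $\tilde u\in\mathscr K$.

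We have $|d\tilde u|\le|du|$ a.e., so minimality forces equality a.e. On $U$ the
map $u$ omits $\pm o$, and there
\[
|d\tilde u|^2\le|d(\varrho\circ u)|^2
=|du|^2-\sin^2(\varrho\circ u)\,|d(\vartheta\circ u)|^2 .
\]
Hence $\vartheta\circ u$ is constant on $U$. So $u(U)$ lies in one meridian from
$o$ to $-o$, and the closure of this meridian meets $v^\perp$ only at $\pm o$.
It follows that $u(\partial U)\subset\{o,-o\}$, and the connected set $I'$ is a
single point. Then $d\tilde u=0$ on $U$, whence $du=0$ a.e.\ on $U$. This is
impossible, since $\ip uv$ is positive in $U$ and vanishes on
$\partial U\neq\varnothing$. The claim is proved.

\smallskip
{\bf Step 3} {\it (The convex pieces tile the sphere).}
If $y\notin\mathbb E$, then $\pm e_3\notin y^\perp$. By Step 2 and
Lemma~\ref{lem:fibre}, the fibre $u^{-1}(y)$ is connected.

Discard those $Q_j$ which have empty interior; this does not affect (ii). Let
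$y$ be an interior point of $Q_j$. Then $y\notin\mathbb E$, and $u$ is a
diffeomorphism near the point of $K_j$ over $y$. This point is isolated in the
connected set $u^{-1}(y)$, so it is the whole fibre. Consequently the sets $Q_j$
have disjoint interiors, and $u$ is a diffeomorphism over the union of these
interiors. By the area formula, $u(\Sigma\setminus\bigcup K_j)$ is a null set.
Since $u$ is onto, the closed set $\bigcup Q_j$ is all of $\Sp$.

For each pair $i\ne j$ choose a great circle such that $Q_i$ and $Q_j$ lie in
the two opposite closed hemispheres which it bounds. Let $\Gamma$ be the union
of these circles. A point outside $\Gamma$ belongs to exactly one of the closed
sets $Q_j$, so it is an interior point of that set. This proves
\eqref{eq:diffeo}.
\end{proof}

\subsection{Opening the seams}

\begin{proposition}\label{prop:open}
Suppose that $u\colon\Sigma\to\Sp$ satisfies $\Lip u<L$, and that
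\eqref{eq:diffeo} holds for a finite union $\Gamma$ of great circles. Then there
is a $\mathscr C^\infty$-diffeomorphism $\Sigma\to\Sp$ with Lipschitz constant
less than $L$.
\end{proposition}

\begin{proof}
We shall construct a diffeomorphism $H$ whose derivative is large only in
directions which can afterwards be squeezed in the target. Write $M=\Lip u$, and
choose $\eps$ in \S\ref{sec:pinch} so that $(1+2\eps)^3M<L$. We may assume that
$\Gamma$ contains at least two circles. We regard it as a graph whose vertices
are the points where circles cross.

\smallskip
{\bf Step 1} {\it (Squeezing near $\Gamma$).}
Take $r$ so small that $Cr<\pi/2$ and the balls of radius $Cr$ about the
vertices are disjoint. Let $A_\kappa$ be the pinch of radius $r$ at all
vertices.

Near an edge $e$ of length $\ell$ use coordinates $(s,t)$, where $s\in(0,\ell)$
is the arc length on $e$ and $t$ is the signed distance from the circle
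containing $e$. Thus $g_0=\cos^2t\,ds^2+dt^2$. Fix a smooth function
$0\le\chi_e\le1$, compactly supported in $(0,\ell)$ and equal to $1$ on
$[r/8,\ell-r/8]$.

Let $0<\tau<r/10$ be small. Then the sets $\supp\chi_e\times[-C\tau,C\tau]$ are
pairwise disjoint, and each of them meets $\Gamma$ only where $t=0$. Define
\[
B_\kappa(s,t)=\big(s,\ t-\kappa\chi_e(s)\lambda_\tau(t)\big)
\]
on these sets, and let $B_\kappa$ be the identity elsewhere. This map moves
points by at most $2\tau$, and it is a diffeomorphism for $\kappa<1$. The
off-diagonal entry of its derivative is $O(\tau)$. We fix $\tau$ so small that
$\Lip B_\kappa\le1+2\eps$ for all $\kappa$ and $1/\cos\tau<1+\eps$. On the
rectangle
\[
R_e=(r/8,\ell-r/8)\times(-\tau,\tau)
\]
we have $B_1(s,t)=(s,0)$.

\smallskip
{\bf Step 2} {\it (Bands across an edge).}
Let $s_u,t_u$ be the coordinates of $u$ on the open set $\Omega_e=u^{-1}(R_e)$.
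By \eqref{eq:diffeo} they are smooth coordinates on the part of $\Omega_e$ where
$t_u\ne0$. Smoothing $s_u$ and perturbing slightly, we find a Morse function $w$
on $\Omega_e$ such that
\[
|dw|\le(1+\eps)M,\qquad |w-s_u|<r/16,\qquad
w=s_u\ \text{ where }|t_u|\ge\tau/4 .
\]
The set
\[
N_e=\{x\in\Omega_e:\ r/4\le w(x)\le\ell-r/4,\ |t_u(x)|\le\tau/2\}
\]
is compact, so $w$ has finitely many critical points in it. Choose a partition
$r/4=c_0<c_1<\dots<c_n=\ell-r/4$ which includes their values.

Let $J=(c_i,c_{i+1})$. The set $N_e\cap w^{-1}(J)$ is a surface with boundary
$|t_u|=\tau/2$. The function $w$ is a proper submersion from this surface to
$J$, and it is also a submersion on the boundary. By Ehresmann's theorem it is a
trivial bundle. The fibre over $c\in J$ is a compact $1$-manifold with exactly
two boundary points, namely $u^{-1}(c,\pm\tau/2)$. So the fibre consists of one
arc and possibly some circles.

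Let $N_{e,J}$ be the band formed by the arcs. The part of an arc where
$|t_u|\ge\tau/4$ consists of its two end segments, and these are parametrized by
$t_u$. Extending this parameter across the middle of the arcs, we obtain a
diffeomorphism
\begin{equation}\label{eq:band}
(w,t')\colon N_{e,J}\to J\times[-\tau/2,\tau/2]
\end{equation}
which agrees with $u$ wherever $|t_u|\ge\tau/3$. The bands belonging to
different pairs $(e,J)$ are disjoint.

\smallskip
{\bf Step 3} {\it (An embedding away from small sets).}
Let $T\subset\Sp$ be the union of the closed balls of radius $r/2$ about the
vertices and of all the segments $\{c_i\}\times[-\tau/2,\tau/2]$, for all edges.
Call the sets $J\times(-\tau/2,\tau/2)$ \emph{windows}. A point of $R_e$ with
$|t|<\tau/2$ and $s\notin(c_0,c_n)$ lies in one of the balls. Therefore
\begin{equation}\label{eq:window}
\text{every point of }R_e\setminus T\text{ with }|t|<\tau/2
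\text{ lies in a window.}
\end{equation}
In particular the windows cover $\Gamma\setminus T$.

Define $\Psi\colon\Sp\setminus T\to\Sigma$ as the inverse of \eqref{eq:band} in
each window, and as $u^{-1}$ at all other points. The sides $s=c_i$ of the
windows belong to $T$, and the two definitions agree near the sides
$t=\pm\tau/2$. Hence $\Psi$ is a local diffeomorphism.

The map $\Psi$ is injective on the union of the windows and on its complement.
Suppose that $\Psi(y)=\Psi(y')=x$, where $y$ lies in a window along $e$ and $y'$
lies in no window. Then $y'=u(x)$ belongs to $R_e\setminus T$ and has
$|t|<\tau/2$, which contradicts \eqref{eq:window}. So $\Psi$ is an embedding.

\smallskip
{\bf Step 4} {\it (The diffeomorphism).}
Let $A'_\kappa$ be the pinch at all the points $(c_i,0)$, on all edges, with a
radius $r'<\tau$ small enough for the supports to be disjoint. Set
\[
\Phi_\kappa=A_\kappa\circ A'_\kappa\circ B_\kappa,\qquad
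\Lip\Phi_\kappa\le(1+2\eps)^3 .
\]
The map $\Phi_1$ is locally constant on a neighbourhood of $T$. Indeed,
$A'_1\circ B_1$ is constant on $(c_i-r',c_i+r')\times(-\tau,\tau)$. It also
moves points by less than $4\tau<r/2$. So it takes a neighbourhood of each ball
of $T$ into the concentric ball of radius $r$, where $A_1$ is constant.

Each component of $T$ is a segment, or a ball with finitely many disjoint spikes
attached. Enclose the components in the interiors of disjoint smooth closed
discs on which $d\Phi_1=0$. By (T3), the restriction of $\Psi$ to the complement
of the interiors of these discs extends to a diffeomorphism $\Sp\to\Sigma$. Let
$H$ be the inverse of this extension, and put $h_\kappa=\Phi_\kappa\circ H$.

We estimate the operator norm of $dh_1$ at a point $x$. If $H(x)$ lies in one of
the discs, then $dh_1(x)=0$. If $H(x)$ lies outside the discs and in a window,
then $B_1\circ H=(w,0)$ near $x$, and the norm is at most $(1+\eps)^3M$. In the
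remaining case $H=u$ near $x$. Altogether,
\[
\Lip h_1\le(1+2\eps)^3M<L .
\]
The maps $h_\kappa$ with $\kappa<1$ are diffeomorphisms, and they converge to
$h_1$ in $\mathscr C^1$ as $\kappa\to1$. Thus $\Lip h_\kappa<L$ when $\kappa$ is
close to $1$.
\end{proof}

\subsection{Completion of the proofs of Theorems~\ref{thm:main} and
\ref{thm:rad}}
Let $\deg f\ne0$ and $\Lip f<L$. Applying Propositions \ref{prop:limit},
\ref{prop:equator}, \ref{prop:cut} and \ref{prop:open} in turn, we obtain a
diffeomorphism with Lipschitz constant less than $L$. This is
Theorem~\ref{thm:main}, and it implies \eqref{eq:rad}.

By the Arzel\`a--Ascoli theorem, some map of nonzero degree has Lipschitz
constant exactly $1/\Rad(\Sigma)$. Proposition~\ref{prop:limit} replaces it by a
uniform limit of homeomorphisms with no larger constant. This limit has degree
$\pm1$, and it is monotone by (T1). \qed

\section{The case of energy integrals}

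It remains to prove Theorem~\ref{thm:energy}. Let $f$ be smooth and of nonzero
degree. The tensor $g_\eps=f^*g_0+\eps g$ is a smooth Riemannian metric on
$\Sigma$. By compactness, the Lipschitz constant of
$f\colon(\Sigma,g_\eps)\to\Sp$ is less than $1$. Theorem~\ref{thm:main}, applied
to $g_\eps$ with $L=1$, gives a diffeomorphism $h$ with $h^*g_0\le g_\eps$. This
is \eqref{eq:dom}. Since $W$ is continuous and nondecreasing,
\[
\mathcal E[h]\le\int_\Sigma W(x,f^*g_0+\eps g)\,dA
\longrightarrow\mathcal E[f]\qquad\text{as }\eps\to0 .
\]
So the two infima agree.

Now let $2<p<\infty$. Smooth maps are dense in $\mathscr W^{1,p}(\Sigma,\Sp)$,
and convergence in this space implies uniform convergence. By what we have just
shown, the infimum of the $p$-energy over Sobolev maps of nonzero degree is
approached by a sequence of diffeomorphisms. A subsequence converges weakly in
$\mathscr W^{1,p}$ and uniformly. The limit has degree $\pm1$ and is monotone by
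(T1). It is a minimizer by lower semicontinuity. \qed

\end{document}
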